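\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{{\bigcirc}}
\newcommand{\dimp}{\mathbin{{-}\mkern-6mu{<}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\can}[1]{\lVert #1\rVert}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\itin}{\operatorname{it}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\biH}{\mathrm{biLTL_H}}

\title{A Short Completeness Proof for\\ Bi-Intuitionistic Linear Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

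\begin{document}
\maketitle

\begin{abstract}
Fern\'andez-Duque, McLean and Zenger proved that bi-intuitionistic linear temporal logic has a sound and complete Hilbert-style axiomatization, has the finite quasimodel property, and is decidable. We give a short, self-contained proof. The worlds of our quasimodel are words that record the definable sets visited by a walk through the canonical model, and there are finitely many because no such word repeats a letter. The same construction proves the finite model property for their six bi-intuitionistic modal logics.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the completeness theorem for \emph{bi-intuitionistic linear temporal logic}. The logic adds co-implication and the operators `next', `eventually' and `henceforth' to intuitionistic propositional logic. It is interpreted over expanding models, in which time is an order-preserving function on a poset. The logic without co-implication was shown to be decidable in~\cite{BDF17}, and its fragment without `henceforth' was axiomatized in~\cite{DF18,BDF22}. Fern\'andez-Duque, McLean and Zenger~\cite{FMZ24} used co-implication to axiomatize all three operators by a system $\biH$. Their theorem is the final result of Zenger's thesis~\cite[Section~7.11]{Zen}, whose definitions we use.

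\begin{theorem}\label{t:main}
For every formula $\varphi$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is derivable in $\biH$.
\item $\varphi$ is valid over expanding models.
\item $\varphi$ is valid over finite quasimodels.
\end{enumerate}
Moreover, every underivable formula is falsified in a quasimodel of computably bounded size, so derivability is decidable.
\end{theorem}

The difficulty is that the canonical model may postpone an eventuality forever. In classical temporal logic one passes to a finite quotient and applies the induction rules there. Here a plain quotient can destroy the confluence between order and time. To our knowledge the only proof so far is that of~\cite{FMZ24,Zen}, which takes its finite structure from a construction for bi-intuitionistic modal logic~\cite{FMZ23},~\cite[Chapter~6]{Zen}. That construction unravels a model, cuts out labelled posets called \emph{moments}, and links them to the model by a \emph{dynamic simulation}. Two nested inductions show that every moment is equivalent, or \emph{bimersive}, to one of bounded size, and the simulation is transferred to these representatives. A translation then carries the result over to the temporal language, and \emph{simulation formulas} are built by recursion on the finite structure.

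We replace these steps by one construction in which a world is a word. The canonical model is covered by finitely many definable sets, called \emph{cells}. A walk that moves up and down the order, changing direction a bounded number of times, visits a sequence of cells. Contracting repetitions gives its \emph{itinerary}. Itineraries are our worlds: appending a letter gives the order, and applying the temporal function to a walk gives the successor relation. Labelled posets never have to be compared or shrunk. Finiteness holds because no itinerary repeats a letter, and confluence is checked by adding or deleting the last entry of a walk. The only result used without proof is the prime filter theorem.

Several ingredients come from earlier work. Quasimodels and their unwinding are due to Fern\'andez-Duque~\cite{FD09,FD18}, and Section~\ref{s:unwind} is a condensed form of the argument in~\cite[Section~7.7]{Zen}. We keep the device of shortening labels at each change of direction~\cite[Section~6.7]{Zen}. Treating `eventually' with implication and `henceforth' with co-implication goes back to Aguilera, Di\'eguez, Fern\'andez-Duque and McLean~\cite{ADFM22}. The recursion defining cells is a version, for sets, of the simulation formulas of~\cite{DF18} and of N.~Bezhanishvili's NNIL subframe formulas (see~\cite[Section~3]{IJY}). Its finiteness corresponds to the local finiteness of NNIL~\cite{VBJR95}. Closures stratified by alternation depth, and sequences with repetitions removed, occur in the work of Halpern, van der Meyden and Vardi on knowledge and time~\cite{HMV04}. Our contribution is the quasimodel of itineraries.

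Sections~\ref{s:syntax}--\ref{s:unwind} contain the definitions, the canonical model and the unwinding. Section~\ref{s:itin} introduces itineraries, and Section~\ref{s:complete} proves Theorem~\ref{t:main}. Section~\ref{s:modal} derives the finite model property for the modal logics of~\cite{FMZ23} from the same construction.

\section{Syntax and Semantics}\label{s:syntax}

Fix a countable set $\Prop$ of atoms. The set $\mathcal L$ of \emph{formulas} is generated by
\[
\varphi ::= \bot \mid p \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \varphi\to\varphi \mid \varphi\dimp\varphi \mid \X\varphi \mid \Diamond\varphi \mid \Box\varphi \qquad (p\in\Prop).
\]
We abbreviate $\neg\varphi:=\varphi\to\bot$, $\top:=\neg\bot$ and ${\sim}\varphi:=\top\dimp\varphi$. The \emph{depth} $d(\varphi)$ is the nesting depth of $\to$ and $\dimp$ in $\varphi$; the other operators do not increase it. For a subset $A$ of a poset, $\up A$ and $\down A$ denote its upward and downward closures.

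\begin{definition}
An \emph{interpretation} on a poset $(W,\le)$ assigns an upward closed set $\sem\varphi\subseteq W$ to each formula, so that
\begin{gather*}
\sem\bot=\emptyset,\qquad \sem{\varphi\wedge\psi}=\sem\varphi\cap\sem\psi,\qquad \sem{\varphi\vee\psi}=\sem\varphi\cup\sem\psi,\\
\sem{\varphi\to\psi}=W\setminus\down(\sem\varphi\setminus\sem\psi),\qquad \sem{\varphi\dimp\psi}=\up(\sem\varphi\setminus\sem\psi).
\end{gather*}
We call $\varphi$ \emph{true} at $x$ if $x\in\sem\varphi$, and \emph{false} at $x$ otherwise. A set is \emph{definable} if it has the form $\sem\alpha\setminus\sem\beta$.
\end{definition}

\begin{lemma}\label{l:def}
If $A$ and $B$ are definable, then so are $A\cap B$, $\up A$ and $\down A$.
\end{lemma}
\begin{proof}
For $A=\sem\alpha\setminus\sem\beta$ and $B=\sem\gamma\setminus\sem\delta$, these sets are $\sem{\alpha\wedge\gamma}\setminus\sem{\beta\vee\delta}$, $\sem{\alpha\dimp\beta}\setminus\sem\bot$ and $\sem\top\setminus\sem{\alpha\to\beta}$.
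\end{proof}

\begin{definition}
An \emph{expanding model} $(W,\le,f,V)$ is a non-empty poset with order-preserving functions $f\colon W\to W$ and $V\colon W\to\mathcal P(\Prop)$. Its interpretation is determined by $\sem p=\{x\mid p\in V(x)\}$ and
\[
\sem{\X\varphi}=f^{-1}\sem\varphi,\qquad \sem{\Diamond\varphi}=\bigcup_{n<\omega}f^{-n}\sem\varphi,\qquad \sem{\Box\varphi}=\bigcap_{n<\omega}f^{-n}\sem\varphi.
\]
These sets are upward closed because $f$ preserves the order. A formula is \emph{valid over expanding models} if it is true at every world of every such model.
\end{definition}

\section{Axiomatization}\label{s:axioms}

This section presents the proof system and its canonical model, and restates the induction rules as a fact about definable sets.

\begin{definition}
The axioms of $\biH$ are the \emph{bi-intuitionistic tautologies}, that is, all substitution instances of valid formulas without temporal operators, together with
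\[
\begin{array}{ll@{\qquad}ll}
\mathsf D & \neg\X\bot & \mathsf{Fix}_\Diamond & (\varphi\vee\X\Diamond\varphi)\to\Diamond\varphi\\[2pt]
\mathsf{Dist} & \X(\varphi\vee\psi)\to(\X\varphi\vee\X\psi) & \mathsf{Fix}_\Box & \Box\varphi\to(\varphi\wedge\X\Box\varphi)\\[2pt]
\mathsf K & \X(\varphi\to\psi)\to(\X\varphi\to\X\psi).
\end{array}
\]
Its rules are modus ponens and
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\mathsf{Nec} & \dfrac{\varphi}{\X\varphi} & \mathsf{Mon}_\Diamond & \dfrac{\varphi\to\psi}{\Diamond\varphi\to\Diamond\psi} & \mathsf{Ind}_\Diamond & \dfrac{\X\varphi\to\varphi}{\Diamond\varphi\to\varphi}\\[12pt]
\mathsf{DN} & \dfrac{\varphi}{\neg{\sim}\varphi} & \mathsf{Mon}_\Box & \dfrac{\varphi\to\psi}{\Box\varphi\to\Box\psi} & \mathsf{Ind}_\Box & \dfrac{\varphi\to\X\varphi}{\varphi\to\Box\varphi}.
\end{array}
\]
We write $\vdash\varphi$ if $\varphi$ is derivable.
\end{definition}

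\begin{proposition}[Soundness]\label{p:sound}
Every derivable formula is valid over expanding models.
\end{proposition}
\begin{proof}
Tautologies are valid because all sets $\sem\varphi$ are upward closed. Modus ponens clearly preserves validity. So does $\mathsf{DN}$, since $\sem\varphi=W$ implies $\sem{{\sim}\varphi}=\emptyset$. For $\mathsf D$, $\mathsf{Dist}$ and $\mathsf{Nec}$, use that $f^{-1}$ preserves $\emptyset$, unions and $W$. For $\mathsf K$, use that $y\ge x$ implies $f(y)\ge f(x)$. The $\mathsf{Fix}$ axioms and $\mathsf{Mon}$ rules are immediate from the clauses for $\Diamond$ and $\Box$. Finally, $f^{-1}A\subseteq A$ implies $f^{-n}A\subseteq A$ for all $n$, and likewise for $\supseteq$. This gives the $\mathsf{Ind}$ rules.
\end{proof}

\begin{definition}
A \emph{prime theory} is a set of formulas that contains all derivable formulas, is closed under modus ponens, omits $\bot$, and contains a disjunct of each disjunction in it. The \emph{canonical model} is the set $W_c$ of prime theories, ordered by inclusion. We put $\can\varphi:=\{x\in W_c\mid\varphi\in x\}$ and $f_c(x):=\{\varphi\mid\X\varphi\in x\}$.
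\end{definition}

The prime filter theorem states that in a distributive lattice, a filter disjoint from an ideal extends to a prime filter disjoint from that ideal~\cite[Chapter~10]{DP02}. For the lattice of formulas modulo derivable equivalence it reads as follows.
\begin{quote}
(PF) If $\nvdash\bigwedge\Gamma_0\to\bigvee\Delta_0$ for all finite $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$, then some prime theory includes $\Gamma$ and is disjoint from $\Delta$.
\end{quote}

\begin{lemma}\label{l:can}
The following hold.
\begin{enumerate}
\item $\can\varphi\subseteq\can\psi$ if and only if $\vdash\varphi\to\psi$.
\item $\can\cdot$ is an interpretation on $W_c$.
\item $f_c$ is an order-preserving function on $W_c$, and $\can{\X\varphi}=f_c^{-1}\can\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. This follows from (PF) and modus ponens.

2. Upward closure and the clauses for $\bot,\wedge,\vee$ are clear. Put $A=\can\varphi\setminus\can\psi$.

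\textsc{Case for $\to$.} If $\varphi\to\psi\in x$, then no $y\supseteq x$ lies in $A$. If $\varphi\to\psi\notin x$, then $\nvdash(\gamma\wedge\varphi)\to\psi$ for all $\gamma\in x$. So (PF), applied to $x\cup\{\varphi\}$ and $\{\psi\}$, gives some $y\supseteq x$ in $A$.

\textsc{Case for $\dimp$.} If some $y\subseteq x$ lies in $A$, then the tautology $\varphi\to(\psi\vee(\varphi\dimp\psi))$ gives $\varphi\dimp\psi\in y\subseteq x$. Conversely, let $\varphi\dimp\psi\in x$. It suffices to apply (PF) to $\{\varphi\}$ and $\{\psi\}\cup(\mathcal L\setminus x)$. If its hypothesis failed, then $\theta:=\varphi\to(\psi\vee\delta)$ would be derivable for some $\delta\notin x$. Now
\[
\neg{\sim}\theta\to((\varphi\dimp\psi)\to\delta)
\]
is a tautology: a world satisfying $\neg{\sim}\theta$ and $\varphi\dimp\psi$ lies above one that satisfies $\theta$ and $\varphi$ but not $\psi$, and hence satisfies $\delta$. So $\mathsf{DN}$ would give $\delta\in x$, a contradiction.

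3. The four conditions for $f_c(x)$ to be a prime theory follow from $\mathsf{Nec}$, $\mathsf K$, $\mathsf D$ and $\mathsf{Dist}$, respectively. The rest is immediate.
\end{proof}

The interpretation $\can\cdot$ need not satisfy the clauses for $\Diamond$ and $\Box$. The next lemma takes their place.

\begin{lemma}[Induction]\label{l:ind}
Let $B\subseteq W_c$ be a finite union of definable sets with $f_c[B]\subseteq B$.
\begin{enumerate}
\item If $B\subseteq\can\psi$, then $B\subseteq\can{\Box\psi}$.
\item If $B\cap\can\psi=\emptyset$, then $B\cap\can{\Diamond\psi}=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $B=\bigcup_i(\can{\alpha_i}\setminus\can{\beta_i})$. As $f_c$ preserves the order, it maps $\up B$ into $\up B$ and $\down B$ into $\down B$. We use Lemma~\ref{l:can} throughout.

1. For $\theta=\bigvee_i(\alpha_i\dimp\beta_i)$ we have $\can\theta=\up B$. Hence $\vdash\theta\to\X\theta$ and $\vdash\theta\to\psi$. By $\mathsf{Ind}_\Box$ and $\mathsf{Mon}_\Box$ we get $\vdash\theta\to\Box\psi$, so $B\subseteq\can\theta\subseteq\can{\Box\psi}$.

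2. For $\theta=\bigwedge_i(\alpha_i\to\beta_i)$ we have $\can\theta=W_c\setminus\down B$. Hence $\vdash\X\theta\to\theta$ and $\vdash\psi\to\theta$. By $\mathsf{Mon}_\Diamond$ and $\mathsf{Ind}_\Diamond$ we get $\vdash\Diamond\psi\to\theta$, so $\can{\Diamond\psi}\subseteq W_c\setminus B$.
\end{proof}

\begin{corollary}\label{c:fix}
$\can{\Box\psi}=\can{\psi\wedge\X\Box\psi}$ and $\can{\Diamond\psi}=\can{\psi\vee\X\Diamond\psi}$.
\end{corollary}
\begin{proof}
The $\mathsf{Fix}$ axioms give one inclusion in each equation. They also show that the definable sets $\can{\psi\wedge\X\Box\psi}$ and $W_c\setminus\can{\psi\vee\X\Diamond\psi}$ are closed under $f_c$. Lemma~\ref{l:ind} then gives the other inclusions.
\end{proof}

\section{Types, Labelled Posets and Quasimodels}\label{s:quasi}

This section defines the structures that appear in item 3 of Theorem~\ref{t:main}. Let $\Sigma$ be a set of formulas closed under subformulas.

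\begin{definition}
A \emph{$\Sigma$-type} is a pair $\Phi=(\Phi^+,\Phi^-)$ of disjoint subsets of $\Sigma$, not necessarily covering $\Sigma$, such that $\bot\notin\Phi^+$ and the following hold.
\begin{enumerate}
\item A conjunction in $\Phi^+$ has both conjuncts in $\Phi^+$; one in $\Phi^-$ has a conjunct in $\Phi^-$.
\item A disjunction in $\Phi^-$ has both disjuncts in $\Phi^-$; one in $\Phi^+$ has a disjunct in $\Phi^+$.
\item If $\varphi\to\psi\in\Phi^+$ or $\varphi\dimp\psi\in\Phi^-$, then $\varphi\in\Phi^-$ or $\psi\in\Phi^+$.
\end{enumerate}
A \emph{$\Sigma$-labelled poset} $(X,\le,\ell)$ is a poset with a $\Sigma$-type $\ell(x)$ for each $x\in X$, subject to two conditions.
\begin{description}
\item[Monotonicity.] If $x\le y$, then $\ell(x)^+\subseteq\ell(y)^+$ and $\ell(y)^-\subseteq\ell(x)^-$.
\item[Witnesses.] If $\varphi\to\psi\in\ell(x)^-$, then some $y\ge x$ has $\varphi\in\ell(y)^+$ and $\psi\in\ell(y)^-$. If $\varphi\dimp\psi\in\ell(x)^+$, then some $y\le x$ has this property.
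\end{description}
\end{definition}

An interpretation on a labelled poset \emph{respects} $\varphi$ if $\varphi$ is true at every $x$ with $\varphi\in\ell(x)^+$ and false at every $x$ with $\varphi\in\ell(x)^-$.

\begin{lemma}\label{l:truth}
The formulas respected by an interpretation include $\bot$ and are closed under $\wedge$, $\vee$, $\to$ and $\dimp$.
\end{lemma}
\begin{proof}
For $\bot,\wedge,\vee$ this is immediate from the definition of a type. Let $\varphi$ and $\psi$ be respected. If $\varphi\to\psi\in\ell(x)^+$, then every $y\ge x$ has $\varphi\in\ell(y)^-$ or $\psi\in\ell(y)^+$, so $y\notin\sem\varphi\setminus\sem\psi$. If $\varphi\to\psi\in\ell(x)^-$, then its witness lies in $\sem\varphi\setminus\sem\psi$. The case of $\dimp$ is dual.
\end{proof}

A relation $R$ on a poset is \emph{confluent} if, whenever $x\mathrel R y$, each $x'\ge x$ has an $R$-successor $y'\ge y$ and each $x'\le x$ has an $R$-successor $y'\le y$. These are the forth-up and forth-down conditions of~\cite{Zen}. We write $R^*$ for the reflexive transitive closure of $R$.

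\begin{definition}
A \emph{$\Sigma$-quasimodel} $(X,\le,\ell,R)$ is a $\Sigma$-labelled poset with a serial and confluent relation $R$ that has two further properties.
\begin{description}
\item[Sensibility.] If $x\mathrel R y$, $\Phi=\ell(x)$ and $\Psi=\ell(y)$, then
\begin{align*}
\X\varphi\in\Phi^+&\Rightarrow\varphi\in\Psi^+, & \X\varphi\in\Phi^-&\Rightarrow\varphi\in\Psi^-,\\
\Diamond\varphi\in\Phi^+&\Rightarrow\varphi\in\Phi^+\text{ or }\Diamond\varphi\in\Psi^+, & \Diamond\varphi\in\Phi^-&\Rightarrow\varphi\in\Phi^-\text{ and }\Diamond\varphi\in\Psi^-,\\
\Box\varphi\in\Phi^+&\Rightarrow\varphi\in\Phi^+\text{ and }\Box\varphi\in\Psi^+, & \Box\varphi\in\Phi^-&\Rightarrow\varphi\in\Phi^-\text{ or }\Box\varphi\in\Psi^-.
\end{align*}
\item[$\omega$-Sensibility.] If $\Diamond\varphi\in\ell(x)^+$, then $\varphi\in\ell(y)^+$ for some $y$ with $x\mathrel{R^*}y$. If $\Box\varphi\in\ell(x)^-$, then $\varphi\in\ell(y)^-$ for some $y$ with $x\mathrel{R^*}y$.
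\end{description}
It \emph{falsifies} $\varphi$ if $\varphi\in\ell(x)^-$ for some $x$. A formula is \emph{valid over finite quasimodels} if no finite $\Sigma$-quasimodel, for any $\Sigma$, falsifies it.
\end{definition}

\begin{remark}
The types of~\cite[Section~7.6]{Zen} are also required to satisfy $\Box\varphi\in\Phi^+\Rightarrow\varphi\in\Phi^+$ and $\Diamond\varphi\in\Phi^-\Rightarrow\varphi\in\Phi^-$. These conditions follow from seriality and sensibility, so the quasimodels are the same.
\end{remark}

\section{Unwinding Quasimodels}\label{s:unwind}

This section turns a quasimodel into an expanding model. An \emph{oriented forest} is an acyclic graph in which each edge has a designated lower and upper end. We order it by letting $s\le t$ if $t$ can be reached from $s$ by moving up along edges. This is a partial order because there are no cycles.

\begin{proposition}\label{p:unwind}
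A formula falsified in a quasimodel is false at some world of an expanding model.
\end{proposition}
\begin{proof}
Let $(X,\le,\ell,R)$ be a $\Sigma$-quasimodel with $\varphi\in\ell(x_0)^-$. A \emph{network} of length $n\le\omega$ consists of a rooted oriented tree $T\subseteq\omega$ and, for each node $t$, a birth time $b(t)<n$ and worlds $\rho(t,i)\in X$ for $b(t)\le i<n$. No node may be born before its parent. Whenever both sides are defined, we require
\[
\rho(t,i)\mathrel R\rho(t,i+1),\qquad\text{and}\qquad \rho(s,i)\le\rho(t,i)\ \text{ if an edge goes up from $s$ to $t$}.
\]
A network with $T$ and $n$ finite can be extended in two ways.
\begin{enumerate}
\item[(A)] Given $y\ge\rho(t,i)$, attach a new child $s$ above $t$, with $b(s)=i$ and $\rho(s,i)=y$. Confluence supplies $\rho(s,i+1),\dots,\rho(s,n-1)$ in turn. Given $y\le\rho(t,i)$, attach a child below $t$ in the same way.
\item[(B)] Given $y$ with $\rho(t,n-1)\mathrel R y$, increase the length by one and put $\rho(t,n)=y$. Choose the other values $\rho(s,n)$ in order of the distance of $s$ from $t$. Each $s\ne t$ has exactly one neighbour closer to $t$, so one use of confluence supplies $\rho(s,n)$.
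\end{enumerate}

Start with the network of length $1$ whose only node is $0$, with $\rho(0,0)=x_0$. List the triples in $\omega\times\omega\times\Sigma$ so that each occurs infinitely often. At the stage for $(t,i,\psi)$, first lengthen the network by (B) and seriality, and let $n$ be its new length. If $x=\rho(t,i)$ is defined, continue as follows.
\begin{itemize}
\item If $\psi$ is an implication in $\ell(x)^-$ or a co-implication in $\ell(x)^+$, attach a witness by (A).
\item Suppose $\psi=\Diamond\chi\in\ell(x)^+$ and $\chi\notin\ell(\rho(t,j))^+$ for all $j$ with $i\le j<n$. By sensibility, $\psi\in\ell(\rho(t,n-1))^+$. By $\omega$-sensibility, an $R$-path leads from $\rho(t,n-1)$ to some $y$ with $\chi\in\ell(y)^+$. Append this path at $t$ by repeated use of (B). Treat $\psi=\Box\chi\in\ell(x)^-$ in the same way, with negative labels.
\end{itemize}

The union of all stages is a network of length $\omega$. Let $W=\{(t,i)\mid t\in T,\ b(t)\le i<\omega\}$. Make $W$ an oriented forest by drawing an edge up from $(s,i)$ to $(t,i)$ whenever $T$ has an edge up from $s$ to $t$. The function $f(t,i)=(t,i+1)$ sends edges to edges, so it preserves the order. Label $(t,i)$ by $\ell(\rho(t,i))$. By construction this makes $W$ a $\Sigma$-labelled poset. With $V(w)=\ell(w)^+\cap\Prop$ we obtain an expanding model.

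Its interpretation respects every formula, by induction. Atoms are clear and Lemma~\ref{l:truth} covers the connectives. Sensibility along the orbit of $w$ covers $\X\chi$, as well as $\Diamond\chi\in\ell(w)^-$ and $\Box\chi\in\ell(w)^+$. The construction provides for $\Diamond\chi\in\ell(w)^+$ and $\Box\chi\in\ell(w)^-$. Hence $\varphi$ is false at $(0,0)$.
\end{proof}

\section{Cells and Itineraries}\label{s:itin}

This section constructs a finite labelled poset from an arbitrary poset $(W,\le)$ with an interpretation. Time plays no role yet. Fix a finite non-empty set $\Sigma$ closed under subformulas, and let $N=2\max\{d(\psi)\mid\psi\in\Sigma\}$.

In any poset, let $\le_k$ stand for $\le$ if $k$ is even and for $\ge$ if $k$ is odd. We write $\up_kA$ and $\down_kA$ for the upward and downward closures with respect to $\le_k$.

\begin{lemma}\label{l:cells}
There are definable sets $C_k(x)$ for $k<\omega$ and $x\in W$, called \emph{cells}, with the following properties.
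\begin{enumerate}
\item $x\in C_k(x)$, $C_{k+1}(x)\subseteq C_k(x)$, and all worlds of $C_k(x)$ agree on the formulas in $\Sigma$.
\item If $x\le_k y$, then $C_k(x)\subseteq\down_kC_k(y)$.
\item If $x\le_k y\le_k z$ and $C_k(x)=C_k(z)$, then $C_k(y)=C_k(x)$.
\item For each $k$, the number of distinct sets $C_k(x)$ is bounded by a computable function of $k$ and $|\Sigma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use recursion on $k$. If $k=0$, let $\Lambda=\Sigma$. Otherwise let $\Lambda$ consist of a pair of defining formulas for each of the finitely many sets $C_{k-1}(x)$. Let $[x]$ be the set of worlds that agree with $x$ on $\Lambda$. It is definable, and $[x]\subseteq C_{k-1}(x)$ if $k>0$.

Write $x\lhd y$ if $x\le_k y$ and $[x]\ne[y]$. Along a $\lhd$-chain, the set of true formulas from $\Lambda$ strictly grows if $k$ is even and strictly shrinks if $k$ is odd. So the \emph{height} of $x$, the largest number of steps in a $\lhd$-chain starting at $x$, is at most $|\Lambda|$. By recursion on height, put
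\begin{equation}\label{e:cell}
C_k(x):=[x]\cap\bigcap_{x\lhd y}\down_kC_k(y).
\end{equation}
There are at most $2^{|\Lambda|}$ sets $[x]$. Thus, if the worlds of height less than $h$ yield $c$ cells, those of height at most $h$ yield at most $2^{|\Lambda|+c}$. This proves item 4. By the same induction and Lemma~\ref{l:def}, $C_k(x)$ is a finite intersection of definable sets containing $x$. Hence it is definable, and item 1 follows.

If $x\le_k y$ and $[x]=[y]$, then $y\lhd z$ implies $x\lhd z$. Therefore
\begin{equation}\label{e:same}
x\le_k y\ \text{ and }\ [x]=[y]\quad\text{imply}\quad C_k(x)\subseteq C_k(y).
\end{equation}
Item 2 follows from~\eqref{e:same} if $[x]=[y]$, and from~\eqref{e:cell} otherwise. In item 3 we have $z\in C_k(x)\subseteq[x]$. As $y$ lies between $x$ and $z$, this gives $[x]=[y]=[z]$. By~\eqref{e:same}, $C_k(x)\subseteq C_k(y)\subseteq C_k(z)=C_k(x)$.
\end{proof}

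Cells may overlap. Their use lies in item 2: a step from $x$ to $y$ can be imitated from any world in the cell of $x$, and the imitation lands in the cell of $y$ with the same index $k$. So the index has to drop only when the direction changes.

\begin{definition}
A \emph{walk} is a sequence $u=(k_0,x_0)\dots(k_m,x_m)$, with $m\ge0$, \emph{levels} $k_i\in\{0,\dots,N\}$ and worlds $x_i\in W$, such that
\[
k_i\in\{k_{i-1},\,k_{i-1}-1\}\quad\text{and}\quad x_{i-1}\le_{k_i}x_i\qquad\text{for }0<i\le m.
\]
It \emph{ends in} $x_m$. The \emph{letter} of an entry $(k,x)$ is $(k,C_k(x))$. The \emph{itinerary} $\itin(u)$ is the sequence of letters of $u$, with each maximal run of equal letters contracted to one letter. Let $Q$ be the set of all itineraries.

A walk $(k_0,y_0)\dots(k_m,y_m)$ \emph{realizes} $q=(k_0,A_0)\dots(k_m,A_m)\in Q$ if $y_i\in A_i$ for all $i$. Let $E(q)$ be the set of worlds in which some walk realizing $q$ ends. We call $k_m$ the \emph{level} of $q$ and $A_m$ its \emph{last cell}. Note that $E(q)\subseteq A_m$.
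\end{definition}

\begin{example}
A walk with levels $2,2,2,1,1$ has the shape $x_0\le x_1\le x_2\ge x_3\ge x_4$. If its cells are $A,B,B,D,D$ with $A\ne B$, then its itinerary is $(2,A)(2,B)(1,D)$. This itinerary is realized by the shorter walk $x_0\le x_2\ge x_4$.
\end{example}

The set $Q$ is closed under non-empty prefixes. We make it an oriented forest, and hence a poset, by joining each $q\in Q$ to its one-letter extensions $qa\in Q$, with $q\le_k qa$ if the letter $a$ has level $k$. Appending an entry to a walk either preserves its itinerary or appends a letter. So for all walks $u$ and $u(k,y)$,
\begin{equation}\label{e:step}
\itin(u)\le_k\itin(u(k,y)).
\end{equation}
Every edge arises in this way: cut a walk with itinerary $qa$ just after the first entry of its last run, to get $q=\itin(u)$ and $qa=\itin(u(k,y))$.

\begin{lemma}\label{l:itin}
The following hold.
\begin{enumerate}
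\item $Q$ is finite, and its size is bounded by a computable function of $|\Sigma|$.
\item If a walk $u$ ends in $x$, then $x\in E(\itin(u))$. In particular, no $E(q)$ is empty.
\item Every $E(q)$ is definable.
\item If $q,qa\in Q$, then every walk realizing $q$ extends by one entry to a walk realizing $qa$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The entries of level $k$ in a walk are consecutive and form a $\le_k$-chain. By Lemma~\ref{l:cells}(3), the entries with a given letter are consecutive too. So no itinerary repeats a letter. The number of letters is bounded by Lemma~\ref{l:cells}(4), since $N\le2|\Sigma|$.

2. Keep only the last entry of each maximal run of equal letters. If a run of level $k$ occupies the positions $i,\dots,j$ with $i>0$, then $x_{i-1}\le_k x_i\le_k\dots\le_k x_j$. Hence the entries kept form a walk. It realizes $\itin(u)$ and ends in $x$.

3. We have $E((k,A))=A$ and $E(q(k,A))=A\cap\up_kE(q)$. Apply Lemma~\ref{l:def} and induction.

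4. Write $q=\itin(u)$ and $qa=\itin(u(k,y))$, and let $(j,x)$ be the last entry of $u$. Then $j\ge k$, $x\le_k y$ and $a=(k,C_k(y))$. By Lemma~\ref{l:cells}(1) and (2),
\[
E(q)\subseteq C_j(x)\subseteq C_k(x)\subseteq\down_kC_k(y).
\]
So from every world of $E(q)$ there is a $\le_k$-step into $C_k(y)$.
\end{proof}

It remains to label $Q$. At level $0$ a walk can no longer turn, so we let the labels shrink with the level until no witnesses are needed.

\begin{definition}
For $q\in Q$ of level $k$, take any $x$ in the last cell of $q$ and put
\begin{align*}
\ell(q)^+&:=\{\psi\in\Sigma\mid\psi\text{ is true at $x$ and }d(\psi)\le\lfloor k/2\rfloor\},\\
\ell(q)^-&:=\{\psi\in\Sigma\mid\psi\text{ is false at $x$ and }d(\psi)\le\lceil k/2\rceil\}.
\end{align*}
By Lemma~\ref{l:cells}(1), the choice of $x$ does not matter.
\end{definition}

\begin{lemma}\label{l:label}
$(Q,\le,\ell)$ is a $\Sigma$-labelled poset.
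\end{lemma}
\begin{proof}
\textsc{Monotonicity.} It suffices to consider an edge, say with lower end $q$ and upper end $r$. Since the edge comes from a step of a walk, the last cells of $q$ and $r$ contain worlds $x$ and $y$, respectively, with $x\le y$. This settles the case of equal levels. If the levels differ, then $r$ has an even level $2m$ and $q$ has level $j=2m\pm1$. The two inclusions then follow from $x\le y$ and $\lfloor j/2\rfloor\le m\le\lceil j/2\rceil$.

\textsc{Types and witnesses.} Let $q=\itin(u)$, where $u$ has last entry $(k,x)$, and compute $\ell(q)$ at $x$. Disjointness and the conditions for $\bot,\wedge,\vee$ are clear. Suppose $\varphi\to\psi$ or $\varphi\dimp\psi$ occurs on either side of $\ell(q)$. Then $k\ge1$ and
\[
d(\varphi),\,d(\psi)\le\lceil k/2\rceil-1=\lfloor(k-1)/2\rfloor.
\]
So every label of level $k$ or $k-1$ records the truth values of both $\varphi$ and $\psi$. If $\varphi\to\psi\in\ell(q)^+$ or $\varphi\dimp\psi\in\ell(q)^-$, then $x\notin\sem\varphi\setminus\sem\psi$, which gives the remaining condition on types.

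If $\varphi\to\psi\in\ell(q)^-$, choose $y\ge x$ in $\sem\varphi\setminus\sem\psi$ and let $j$ be the even member of $\{k,k-1\}$. If $\varphi\dimp\psi\in\ell(q)^+$, choose $y\le x$ in that set and let $j$ be the odd member. In both cases $u(j,y)$ is a walk, and by~\eqref{e:step} its itinerary is the required witness.
\end{proof}

\section{Completeness}\label{s:complete}

We now apply Section~\ref{s:itin} to $W_c$ with the interpretation $\can\cdot$. Since $f_c$ preserves the order, applying it to every world of a walk $u$ gives a walk $f_c(u)$ with the same levels.

\begin{definition}
For $q,r\in Q$, let $q\mathrel R r$ if $r=\itin(f_c(u))$ for some walk $u$ realizing $q$.
\end{definition}

\begin{proposition}\label{p:quasi}
$(Q,\le,\ell,R)$ is a $\Sigma$-quasimodel.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:label}, only the conditions on $R$ remain. Suppose $u$ realizes $q$ and ends in $x$, and let $r=\itin(f_c(u))$. By Lemma~\ref{l:itin}(2),
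\begin{equation}\label{e:succ}
q\text{ and }r\text{ have the same level},\qquad x\in E(q),\qquad f_c(x)\in E(r).
\end{equation}

\textsc{Seriality.} Every $q\in Q$ is realized by some walk, by Lemma~\ref{l:itin}(2).

\textsc{Confluence.} By iteration it suffices to treat a single edge $q\le_k qa$, starting from either end. If $u(k,y)$ realizes $qa$, then $u$ realizes $q$, and~\eqref{e:step} gives
\[
\itin(f_c(u))\le_k\itin(f_c(u(k,y))).
\]
The left side is a successor of $q$ and the right side is a successor of $qa$. Every successor of $qa$ occurs on the right of such a pair, by the definition of $R$. Every successor of $q$ occurs on the left of one, by Lemma~\ref{l:itin}(4).

\textsc{Sensibility.} Let $q\mathrel R r$. By~\eqref{e:succ}, the two labels can be computed at worlds $x$ and $f_c(x)$, with the same bounds on depth. Temporal operators do not change depth, so the six conditions follow from Lemma~\ref{l:can}(3) and Corollary~\ref{c:fix}.

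\textsc{$\omega$-Sensibility.} Fix $q\in Q$ and put
\[
B:=\bigcup\{E(r)\mid q\mathrel{R^*}r\}.
\]
By Lemma~\ref{l:itin}(1) and (3), $B$ is a finite union of definable sets. By~\eqref{e:succ}, $f_c[B]\subseteq B$, and every $r$ in this union has the same level as $q$.

Suppose $\Diamond\psi\in\ell(q)^+$ but $\psi\notin\ell(r)^+$ whenever $q\mathrel{R^*}r$. As $d(\psi)=d(\Diamond\psi)$, it follows that $B\cap\can\psi=\emptyset$. Lemma~\ref{l:ind} gives $B\cap\can{\Diamond\psi}=\emptyset$. This is impossible, since the non-empty set $E(q)$ is contained in both.

Likewise, suppose $\Box\psi\in\ell(q)^-$ but $\psi\notin\ell(r)^-$ whenever $q\mathrel{R^*}r$. Then $B\subseteq\can\psi$, so Lemma~\ref{l:ind} gives $E(q)\subseteq\can{\Box\psi}$. This contradicts $\Box\psi\in\ell(q)^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Item 1 implies item 2 by Proposition~\ref{p:sound}, and item 2 implies item 3 by Proposition~\ref{p:unwind}. Suppose $\nvdash\varphi$. By (PF), some $x\in W_c$ omits $\varphi$. Let $\Sigma$ be the set of subformulas of $\varphi$, so that $N=2d(\varphi)$, and let $q$ be the itinerary of the one-entry walk $(N,x)$. Then $\varphi\in\ell(q)^-$. By Proposition~\ref{p:quasi} and Lemma~\ref{l:itin}(1), $\varphi$ is falsified in a finite $\Sigma$-quasimodel of computably bounded size. Hence item 3 implies item 1.

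To decide whether $\vdash\varphi$, list the finitely many structures $(X,\le,\ell,R)$ up to that size with labels in $\mathcal P(\Sigma)^2$, and check whether one of them is a $\Sigma$-quasimodel falsifying $\varphi$.
\end{proof}

\section{Bi-Intuitionistic Modal Logic}\label{s:modal}

This section proves the finite model property of~\cite{FMZ23},~\cite[Section~6.8]{Zen}. Replace the temporal operators by two modalities $\blacksquare$ and $\blacklozenge$, which again do not increase depth. A \emph{modal model} $(W,\le,S,V)$ is defined like an expanding model, with a confluent relation $S$ in place of $f$. The formula $\blacksquare\psi$ is true at $x$ if $\psi$ is true at all $S$-successors of $x$, and $\blacklozenge\psi$ is true at $x$ if $\psi$ is true at some $S$-successor. By confluence these clauses give upward closed sets. Lemma~\ref{l:truth} and Section~\ref{s:itin} apply to this language unchanged.

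\begin{theorem}
If $\varphi$ is false somewhere in a modal model $(W,\le,S,V)$, then it is false somewhere in a finite modal model of computably bounded size, whose relation is serial, reflexive or transitive whenever $S$ is.
\end{theorem}
\begin{proof}
Build $(Q,\le,\ell)$ from the given model and the subformulas of $\varphi$. For walks, write $u\mathrel S v$ if they have the same sequence of levels and their corresponding worlds are $S$-related. Let $q\mathrel R r$ if $r=\itin(v)$ for some walks $u\mathrel S v$ with $u$ realizing $q$. Confluence of $R$ follows as in Proposition~\ref{p:quasi}; when $u$ is extended by an entry, confluence of $S$ extends $v$ to match. Lemma~\ref{l:itin}(2) yields two facts.
\begin{enumerate}
\item[(a)] If $q\mathrel R r$, then $q$ and $r$ have the same level, and $x\mathrel S y$ for some $x\in E(q)$, $y\in E(r)$.
\item[(b)] If $x\in E(q)$ and $x\mathrel S y$, then $y\in E(r)$ for some $r$ with $q\mathrel R r$.
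\end{enumerate}
For (b), take a walk $u$ that realizes $q$ and ends in $x$, and build $v$ backwards from $y$ by confluence. By (b), $R$ is serial if $S$ is. If $S$ is reflexive, add the identity to $R$. This preserves confluence, (a) and (b).

By (a), $q\mathrel R r$ implies
\begin{equation}\label{e:modal}
\blacksquare\psi\in\ell(q)^+\Rightarrow\psi\in\ell(r)^+,\qquad\blacklozenge\psi\in\ell(q)^-\Rightarrow\psi\in\ell(r)^-.
\end{equation}
If $S$ is transitive, the same hypotheses also give $\blacksquare\psi\in\ell(r)^+$ and $\blacklozenge\psi\in\ell(r)^-$, respectively. In that case replace $R$ by its transitive closure, which is still confluent, preserves levels, and satisfies (b) and~\eqref{e:modal}.

By (b), if $\blacklozenge\psi\in\ell(q)^+$, then some successor $r$ of $q$ has $\psi\in\ell(r)^+$; if $\blacksquare\psi\in\ell(q)^-$, then some successor has $\psi\in\ell(r)^-$. Give $(Q,\le,R)$ the valuation $q\mapsto\ell(q)^+\cap\Prop$. By induction, using these facts,~\eqref{e:modal} and Lemma~\ref{l:truth}, its interpretation respects every formula. So if $\varphi$ is false at $x\in W$, it is false at the itinerary of $(N,x)$. The bound on the size is Lemma~\ref{l:itin}(1).
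\end{proof}

\section{Conclusion}

One finite poset of itineraries has given two results of~\cite{FMZ23,FMZ24,Zen}.
\begin{enumerate}
\item The system $\biH$ is sound and complete for expanding models and for finite quasimodels, and derivability in it is decidable.
\item The six bi-intuitionistic modal logics given by combinations of seriality, reflexivity and transitivity have the finite model property, with a computable bound.
\end{enumerate}
As in the earlier proofs, the bound is non-elementary.

The role of co-implication is to make the upward closure of a definable set definable. This is needed in Lemmas~\ref{l:ind},~\ref{l:cells} and~\ref{l:itin}, even when the formula to be falsified does not contain $\dimp$. Our argument therefore does not settle the following problem from~\cite[Section~7.12]{Zen}.

\begin{question}
Is there a finite Hilbert-style system in the $\dimp$-free language whose theorems are exactly the $\dimp$-free formulas valid over expanding models?
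\end{question}

\end{document}
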